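# A short proof of the Even–Medina–Ron theorem on local approximate matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Even, Medina and Ron proved that a $(1-\varepsilon)$-approximate maximum matching, weighted or not, can be computed deterministically and locally in bounded-degree graphs, both by a distributed algorithm and by a stateless probing algorithm. We give one short, self-contained proof of all four versions, with bounds at least as good in every parameter. The algorithm sweeps over the vertices $O(\varepsilon^{-2})$ times and swaps in any nearby matching that is noticeably heavier than the edges it displaces. The same scheduling argument gives their results on maximal independent sets, maximal matchings and $(\Delta+1)$-colouring.

## 1. Introduction

Let $G$ be a simple graph with $n\ge2$ vertices, maximum degree at most $\Delta$ (where $\Delta\ge2$), and edge weights $w\ge0$. Let $\mathrm{OPT}$ be the maximum weight of a matching. Vertices have distinct $O(\log n)$-bit identifiers, and each vertex has an ordered list of its neighbours. The parameters $n$, $\Delta$ and $\varepsilon\in(0,1)$ are known. We use the two models of Even, Medina and Ron [EMR].

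- In the **distributed model**, vertices exchange messages of unbounded size with their neighbours in synchronous rounds. We count rounds.
- In the **centralized local model**, an algorithm answers queries such as "is this edge matched?", and all answers must agree with one solution. A *probe* $(v,i)$ returns the $i$th neighbour of $v$ and the weight of that edge, or reports that there is none. We count probes per query. The algorithm is *stateless* if it stores nothing between queries.

Local computation is free in both models.

### Results

**Theorem 1.** A matching of weight at least $(1-\varepsilon)\mathrm{OPT}$ can be computed deterministically

- (a) by a distributed algorithm in $\Delta^{O(1/\varepsilon)}+O(\varepsilon^{-1}\log^* n)$ rounds;
- (b) by a stateless centralized local algorithm with $2^{\Delta^{O(1/\varepsilon)}}\log^* n$ probes per query.

This implies the four matching theorems of [EMR], whose bounds are as follows.

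| | Rounds | Probes per query |
|---|---|---|
| Unweighted | $\Delta^{O(1/\varepsilon)}+O(\varepsilon^{-2})\log^*n$ | $2^{\Delta^{O(1/\varepsilon)}}(\log^*n)^{\lceil1/\varepsilon\rceil+1}$ |
| Weighted | $\Delta^{O(1/\varepsilon)}\log\Gamma+O(\varepsilon^{-2}\log\frac1\varepsilon)\log^*n$ | $\Gamma^{\Delta^{O(1/\varepsilon)}}(\log^*n)^{O(\varepsilon^{-1}\log\frac1\varepsilon)}$ |

Here $\Gamma$, taken to be at least 2, is the ratio of the largest to the smallest weight after negligible edges are discarded. It can be as large as $n/\varepsilon$.

The other main result of [EMR] concerns *greedy algorithms*. Such an algorithm scans the vertices in some order and gives each a value that is a fixed function of the values of its earlier neighbours.

**Theorem 2 ([EMR]).** Every greedy algorithm can be simulated, for some vertex order depending only on the input graph, by a deterministic stateless algorithm with $\Delta^{O(\Delta^2)}\log^*n$ probes per query. In particular, this bound holds for maximal independent set, $(\Delta+1)$-colouring and maximal matching.

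### Previous proofs

The proofs in [EMR] work in phases. Each phase builds the intersection graph of the current short augmenting paths, colours it, and finds a maximal independent set in it. The phases are simulated by nested oracles, following Nguyen and Onak [NO]. The unweighted analysis rests on the Hopcroft–Karp lemma [HK]. The weighted analysis rounds the weights, groups augmentations by gain as in Hougardy and Vinkemeier [HV], and invokes a theorem of Pettie and Sanders [PS].

Later deterministic algorithms, such as [GKMU], select augmentations by hypergraph matching. The best round bound I know for small degrees is Harris's $\tilde O(\varepsilon^{-4}\log^2\Delta+\varepsilon^{-1}\log^*n)$ [H]. It is independent of the weights and far better in $\Delta$ than Theorem 1(a). Its proof uses distributed linear programming and several layers of derandomization.

The shortest related argument I know is due to Farhadi, Hajiaghayi and Mahdavi [FHM, Lemma 3.3]. It is randomized, assumes bounded integer weights, and uses the fact that every improvement gains at least 1, so it does not give Theorem 1. The local weighted rule of Ahmadian, Cohen and Roghani [ACR, Theorem A.4] is also randomized and uses gain classes.

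### What is new

The contribution is the proof, whose core is Lemma 3. It shows that a fixed number of sweeps of a single swap rule gives a $(1-\varepsilon)$-approximation, for arbitrary weights and **in any vertex order**.

We therefore never have to select a maximal or heavy family of disjoint augmentations, and one colouring, computed without reference to the matching, schedules the whole algorithm. This removes the Hopcroft–Karp lemma, the weight rounding, the gain classes, the intersection graphs, and the nested oracles with their recurrences. As a by-product, the probe bound becomes linear in $\log^*n$ and independent of the weights.

The ingredients have precedents:

- Repeated passes with a relative-gain threshold were used by Drake and Hougardy [DH] for ratio $2/3-\varepsilon$, and by McGregor [M] for ratio $1/2-\varepsilon$.
- Cutting alternating paths into short pieces is standard; see [PS].
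- Scheduling by a fixed colouring appears in [EL], [EMR] and [GKM]. Simulating rounds by probing a ball is from [PR].
- The colouring in Lemma 4 combines the classical methods of [CV], [GPS] and [L]. The observation that such colourings need few probes is from [EMR].

Everything we use is proved below. As an auxiliary tool, [EMR] state an $O(\Delta^2)$-colouring with $O(\Delta\log^*n+\Delta^3)$ probes. We neither use nor reprove that count. The bound $O(\Delta^3\log^*n)$ of Lemma 4 suffices for both theorems.

## 2. The algorithm and its analysis

Put $k=\lceil4/\varepsilon\rceil$, and let $B(v)$ be the set of vertices within distance $2k$ of $v$. For edge sets $A$ and $S$, let $A[S]$ be the set of edges of $A$ that *touch* $S$, meaning that they have an endpoint covered by $S$. In particular, $A\cap S\subseteq A[S]$.

Start with $M=\emptyset$ and make $k^2$ *sweeps*. A sweep visits every vertex once, in any order.

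> **Visit of $v$.** While some matching $S$ with all endpoints in $B(v)$ satisfies
> $$w(M[S])<(1-1/k)\,w(S),$$
> take the lexicographically first such $S$ and replace $M$ by $(M\setminus M[S])\cup S$.

Each swap keeps $M$ a matching and raises its weight by more than $w(S)/k$. There are finitely many matchings, so every visit ends.

**Lemma 3.** The final matching has weight at least $(1-4/k)\,\mathrm{OPT}$.

*Proof.* Some sweep raises the weight by at most $\mathrm{OPT}/k^2$. Let $M_0$ be the matching at the start of that sweep, and let $N$ be the set of all edges inserted during it. Inserting $S$ gains more than $w(S)/k$, so
$$w(N)\le \mathrm{OPT}/k .$$
Throughout this sweep, $M\subseteq M_0\cup N$. If a matching $S$ lies in some ball $B(v)$, then the stopping condition of the visit of $v$ gives
$$(1-1/k)\,w(S)\le w(M_0[S])+w(N[S]). \tag{1}$$

Let $M^*$ be an optimal matching. The components of $M_0\cup M^*$ are alternating paths and cycles, where a common edge counts as a one-edge path. Number the $M_0$-edges $1,2,3,\dots$ along each component. Split $M_0$ into $k$ classes by the residue of this number modulo $k$, and let $C$ be the lightest class. Then
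$$w(C)\le\mathrm{OPT}/k .$$

Each component of $(M_0\setminus C)\cup M^*$ has fewer than $2k$ edges of $M_0$; the factor 2 allows for the place where the numbering of a cycle restarts. Such a component is therefore a path or cycle with fewer than $4k$ edges, and it lies in $B(v)$ for a middle vertex $v$.

These components partition $M^*$ into matchings $S_1,\dots,S_m$, each satisfying (1). An edge of $M_0\setminus C$ lies within one component, so it touches at most one $S_i$. Every edge touches at most two. Summing (1) over $i$ gives
$$(1-1/k)\,\mathrm{OPT}\;\le\; w(M_0)+w(C)+2w(N)\;\le\; w(M_0)+3\,\mathrm{OPT}/k .$$
The final matching weighs at least $w(M_0)$. ∎

This completes the approximation analysis. It remains to choose a vertex order in which sweeps can be run locally.

## 3. Running sweeps locally

In this section, $H$ is a graph with maximum degree at most $D$ (where $D\ge2$), ordered neighbour lists, and distinct $O(\log n)$-bit identifiers. Rounds and probes refer to $H$.

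**Lemma 4.** A proper colouring of $H$ with at most $64D^2$ colours can be computed deterministically in $O(\log^*n)$ rounds, or statelessly with $O(D^3\log^*n)$ probes per vertex.

*Proof.* **Step 1: a colouring independent of $n$ in size** [CV, GPS]. Fix $i\le D$. Let $p(v)$ be the $i$th neighbour of $v$, or $v$ itself if there is none. Label every vertex by its identifier, and repeat the following update simultaneously at all vertices. Let $j\ge0$ be the first bit position in which the labels of $v$ and $p(v)$ differ, with $j=0$ if $p(v)=v$. The new label of $v$ is $2j+\beta$, where $\beta$ is bit $j$ of its old label.

If $p(v)\ne v$, the labels of $v$ and $p(v)$ remain different. Indeed, equal new labels would mean the same position $j$ and the same bit there, contrary to the choice of $j$ at $v$.

An update turns $b$-bit labels into $(\lceil\log_2b\rceil+1)$-bit labels. After $s=O(\log^*n)$ updates, each vertex therefore has a label $c_i(v)\in\{0,\dots,7\}$. This label depends only on $v,p(v),\dots,p^s(v)$.

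The vectors $(c_1(v),\dots,c_D(v))$ form a proper colouring, since $v$ differs from its $i$th neighbour in coordinate $i$. Computing one vector takes $Ds$ probes.

**Step 2: fewer colours** [L]. Suppose we have a proper colouring by vectors in $F^m$, where $F$ is a finite field with $|F|>(m-1)D$. Read the colour of $v$ as a polynomial $f_v$ of degree less than $m$. It agrees with each neighbour's polynomial in at most $m-1$ points. So, in a fixed ordering of $F$, there is a first $x$ with $f_v(x)\ne f_u(x)$ for every neighbour $u$. Give $v$ the new colour $(x,f_v(x))$. Adjacent vertices that choose the same $x$ get different second coordinates, so this is a proper colouring with $|F|^2$ colours.

Let $q$ be the power of two with $4D\le q<8D$. Apply this reduction to the vectors of Step 1, with $|F|=q^2$ and $m=D$, to get $q^4$ colours. Apply it again, with $|F|=q$ and $m=4$, to get $q^2<64D^2$ colours.

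The final colour of $v$ needs only the Step 1 vectors of the $O(D^2)$ vertices within distance two of $v$. Both bounds follow. ∎

In a *sweep process* on $H$, each vertex holds a state, initially determined by its own input. A visit of $v$ replaces the state of $v$ by a fixed function of the current states of $v$ and its neighbours.

**Lemma 5.** Order the vertices by the colours of Lemma 4, breaking ties by identifier. The states after $T\ge1$ sweeps in this order can be computed deterministically in $O(TD^2+\log^*n)$ rounds, or statelessly with $D^{O(TD^2)}\log^*n$ probes per vertex.

*Proof.* Vertices of one colour are nonadjacent, so visiting them simultaneously has the same effect as visiting them in turn. The process thus consists of $t\le64TD^2$ parallel steps. Each step takes one round once the colours are known.

By induction on the steps, the final state of $v$ is determined by the ball of radius $t$ around $v$, with its inputs and colours. To answer a query, explore this ball, colour each of its at most $D^{t+1}$ vertices by Lemma 4, and simulate. All answers describe the same execution, so they are consistent. ∎

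## 4. Proofs of the theorems

**Proof of Theorem 1.** Let $H$ join distinct vertices whose distance in $G$ is at most $4k+1$, with neighbours ordered by identifier. Its maximum degree is at most $D=\Delta^{4k+2}$. A round in $H$ costs $4k+1$ rounds in $G$. A probe in $H$ costs $\Delta^{O(k)}$ probes in $G$, by breadth-first search.

We express the algorithm of Section 2 as a sweep process on $H$. The state of $v$ consists of its identifier, its incident weighted edges in $G$, and a log of the insertions and deletions made during its own visits. An edge belongs to $M$ exactly when it occurs an odd number of times in all the logs together.

A visit of $v$ reads and changes only edges with an endpoint in $B(v)$. If $u$ has logged such an edge, then that edge also has an endpoint in $B(u)$, so
$$\operatorname{dist}_G(u,v)\le2k+1+2k .$$
The visit is therefore a function of the states of $v$ and its $H$-neighbours, as required. Likewise, the final status of an edge $xy$ is determined by the final states of $x$ and its $H$-neighbours. Reading these costs one more round in $H$, or a factor $D+1$ in probes.

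Apply Lemma 5 with $T=k^2$. Since $k\le\Delta^k$, the number of rounds in $G$ is
$$O\big(k\,(k^2D^2+\log^*n)\big)=\Delta^{O(1/\varepsilon)}+O(\varepsilon^{-1}\log^*n),$$
and the number of probes per query is
$$\Delta^{O(k)}D^{O(k^2D^2)}\log^*n=2^{\Delta^{O(1/\varepsilon)}}\log^*n .$$
By Lemma 3, the matching has weight at least $(1-\varepsilon)\mathrm{OPT}$. ∎

**Proof of Theorem 2.** A greedy algorithm is a single sweep on $H=G$, in which a state is either "undecided" or the assigned value. Apply Lemma 5 with $T=1$.

Maximal independent set and $(\Delta+1)$-colouring have greedy algorithms. A maximal matching is a maximal independent set in the line graph. That graph has maximum degree less than $2\Delta$, its vertices are named by pairs of identifiers, and each of its neighbour lists can be read with $2\Delta$ probes of $G$. ∎
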